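# The Cost of Turning a Biclique Cover into a Partition

Claude

*Autonomous unpublished manuscript*

## Abstract

The weight of a family of bicliques is the sum of their numbers of vertices. Suppose that the edges of a graph can be *covered* by bicliques of total weight $s$. We determine how much weight may be needed to *partition* them into bicliques: the worst case is $\Theta(s^2/\log^3 s)$. The answer stays the same if every edge may be covered up to $R$ times, for any fixed $R$.

It follows that the largest ratio between partition weight and cover weight on $n$ vertices is $\Theta(n/\log^2 n)$. Equivalently, this is the exact order of the gap between SUM-circuits and OR-circuits of depth two. To our knowledge, the best previous separation was logarithmic.

We also study covers in which every vertex lies in at most $r$ bicliques. Such a cover guarantees a partition with $n^{o(1)}$ bicliques per vertex exactly when $r=o(\log n)$. The largest ratio for this local measure is again $\Theta(n/\log^2 n)$.

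## 1 Introduction

Writing a graph as a union of complete bipartite subgraphs, or *bicliques*, is a classical way to represent it compactly. A biclique with sides $A$ and $B$ describes $|A||B|$ edges by listing only $|A|+|B|$ vertices. Some applications, such as reachability, allow the bicliques to overlap. Others, such as summing a value over every neighborhood, need each edge to appear exactly once. Graph compression has been studied with partitions [FM95] and also with covers (see [ELS26] for recent work). This paper determines how much can be lost by forbidding overlaps.

We measure size as follows.

**Definition (Weight and Load).** A *biclique cover* of a graph $G$ is a family of bicliques of $G$ that together contain every edge. The *load* of a vertex is the number of these bicliques that contain it. The *weight* of the cover is the sum of all loads.

Let $w(G)$ be the minimum weight of a cover. Let $w_R(G)$ be the minimum weight of a cover in which no edge lies in more than $R$ bicliques. Thus $w_1(G)$ is the minimum weight of a *biclique partition*.

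Clearly $w(G)\le w_R(G)\le w_1(G)$. Covers and partitions have been compared in several ways, which we now review.

**Number of Bicliques.** When only the number of bicliques is counted, the comparison is well understood. The complete graph has a cover with $\lceil\log n\rceil$ bicliques, while a partition needs $n-1$ [GP71]. Pinto [Pin14] showed that a cover with $m$ bicliques always yields a partition with $(3^m-1)/2$ bicliques, and that this is tight.

**Worst-Case Weight.** Every $n$-vertex graph has a partition of weight $O(n^2/\log n)$, and some graphs need this weight even for covers [Lup56, CES83, Tuz84]. So the two measures have the same maximum order. This does not tell us whether they are close on each individual graph.

**Local Covers.** The minimum possible maximum load is denoted by $\operatorname{lbc}(G)$ for covers and by $\operatorname{lbp}(G)$ for partitions. Pinto [Pin14] constructed graphs with $\operatorname{lbc}(G)=2$ and $\operatorname{lbp}(G)=\Omega(\log n)$. He also proved a matching upper bound for covers of load two.

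**OR-Circuits and SUM-Circuits.** Let $M$ be a Boolean matrix with bipartite graph $G$. A depth-two circuit of OR gates for the map $x\mapsto Mx$ is a cover of $G$, with one biclique for each middle gate and each direct wire. A depth-two circuit of addition gates is a partition. The minimum numbers of wires, $\mathrm{OR}_2(M)$ and $\mathrm{SUM}_2(M)$, are therefore within a factor of two of $w(G)$ and $w_1(G)$.

Gaps between these models are a main subject of the monograph of Jukna and Sergeev [JS13]. Without a depth restriction, Find, Göös, Järvisalo, Kaski, Koivisto and Korhonen [FGJ+16] proved a gap of $\Omega(\sqrt n/\log^2 n)$ and conjectured a gap of $n^{1-o(1)}$. Their small OR-circuits have depth greater than two, so they do not give covers of small weight. In depth two, the largest gap we know of in the literature is logarithmic (see [JS13, Pin14]).

**Obstacles for the Standard Arguments.** Rank arguments show that a partition needs many bicliques, but most of these may be tiny. For instance, the complete graph has weight $\Theta(n\log n)$ in both models [KS67]. Nearly quadratic lower bounds on weight usually come from graphs without large bicliques, and such bounds apply equally to covers. A dense graph with a light cover necessarily has large bicliques. We therefore have to show that a partition cannot make enough use of them.

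**Connections with Set Disjointness.** A cover assigns to each vertex the set of bicliques containing it, which turns adjacency into set intersection. Both of our bounds use this view.

The lower bound compares how often different intersection sizes occur inside a rectangle, as in corruption bounds for disjointness [BFS86, Raz92, Kla10]. It also uses two other known ideas. Unique-neighbor expansion gives limited independence [Sie04], and independence on submatrices of logarithmic size suffices for a union bound [FGJ+16].

The upper bound extends the familiar partition of pairs of distinct strings by their first differing bit. It is close in spirit to the protocol of Håstad and Wigderson for small sets [HW07]. Here, however, the intersection must be constant on every rectangle, and the cost is the number of rectangles containing one input.

## 2 Our Results

We give matching upper and lower bounds for total weight and for the ratio of maximum loads. Table 1 summarizes them.

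| Quantity maximized | Over graphs with | Bound | Ref. |
|---|---|---|---|
| $w_R(G)$, for fixed $R\ge1$ | $w(G)\le s$ | $\Theta(s^2/\log^3 s)$ | Cor. 3 |
| $w_R(G)/w(G)$, for fixed $R\ge1$ | $n$ vertices | $\Theta(n/\log^2 n)$ | Cor. 3 |
| $\operatorname{lbp}(G)$ | $n$ vertices, $\operatorname{lbc}(G)\le r$ | at most $2^{O(r)}\left(1+\frac{\log n}{r}\right)^{r-1}$ | Thm. 4 |
| $\operatorname{lbp}(G)/\operatorname{lbc}(G)$ | $n$ vertices | $\Theta(n/\log^2 n)$ | Cor. 5 |

*Table 1: Summary of the bounds. The upper bounds hold for all graphs, and the lower bounds use bipartite graphs.*

### 2.1 Total Weight

Our first theorem shows that a graph with a cover of logarithmic load can be as expensive to partition as a random graph, up to a constant factor.

**Theorem 1.** *For every integer $R\ge1$ there are constants $c,C>0$ such that the following holds for all sufficiently large $n$. There is a bipartite graph $G_n$ with $n$ vertices on each side such that*
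$$\operatorname{lbc}(G_n)\le C\log n\qquad\text{and}\qquad w_R(G_n)\ge c\,\frac{n^2}{\log n}.$$

These graphs have covers of weight $s=O(n\log n)$, while their partitions have weight $\Omega(s^2/\log^3 s)$. The second theorem shows that no graph behaves worse.

**Theorem 2.** *Every graph with a biclique cover of weight at most $s$, where $s\ge2$, has a biclique partition of weight $O(s^2/\log^3 s)$.*

The general bound of [Lup56] gives only $O(s^2/\log s)$, since there may be $s$ non-isolated vertices. Together, the two theorems determine the order of the gap.

**Corollary 3.** *Fix $R\ge1$.*

1. *The maximum of $w_R(G)$ over graphs with $w(G)\le s$ is $\Theta(s^2/\log^3 s)$.*
2. *The maximum of $w_R(G)/w(G)$ over $n$-vertex graphs is $\Theta(n/\log^2 n)$.*
3. *The maximum of $\mathrm{SUM}_2(M)/\mathrm{OR}_2(M)$ over Boolean $n\times n$ matrices is $\Theta(n/\log^2 n)$.*

### 2.2 Maximum Load

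The main lemma behind Theorem 2 also controls the load of each individual vertex.

**Theorem 4.** *Let $G$ have $n\ge2$ vertices and let $r\ge1$ be an integer with $\operatorname{lbc}(G)\le r$. Then*
$$\operatorname{lbp}(G)\le 2\cdot256^r\left(1+\frac{3\log n}{r}\right)^{r-1}.$$

For $r=2$ this recovers Pinto's tight logarithmic bound, up to the constant. For larger $r$, it shows that the logarithmic load in Theorem 1 is necessary even for a polynomial separation of $\operatorname{lbp}$ from $\operatorname{lbc}$.

**Corollary 5.** *The maximum of $\operatorname{lbp}(G)/\operatorname{lbc}(G)$ over $n$-vertex graphs is $\Theta(n/\log^2 n)$. Moreover, for positive integers $r(n)$, the maximum of $\operatorname{lbp}(G)$ over $n$-vertex graphs with $\operatorname{lbc}(G)\le r(n)$ is $n^{o(1)}$ if and only if $r(n)=o(\log n)$.*

### 2.3 Open Problems and Technical Challenges

**Covers of Constant Load.** We do not know whether Theorem 4 is tight for fixed $r\ge3$. Our lower bound takes a union bound over vertex sets, and this requires logarithmic load.

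**Open Problem 1.** For fixed $r\ge3$, are there graphs with $\operatorname{lbc}(G)\le r$ and $\operatorname{lbp}(G)=\Omega(\log^{r-1}n)$?

**Explicit Graphs.** The proof of Theorem 1 is probabilistic. It controls all bicliques with sides of logarithmic size, a requirement similar to that for optimal Ramsey graphs.

**Open Problem 2.** Can graphs as in Theorem 1 be constructed in deterministic polynomial time?

## 3 Preliminaries

We write $[n]=\{1,\dots,n\}$, and $\log$ denotes the base-two logarithm. Graphs are finite and simple. Ratios are taken over graphs with at least one edge and over nonzero matrices.

A *rectangle* in $X\times Y$ is a nonempty set $S\times T$ with $S\subseteq X$ and $T\subseteq Y$. Its weight is $|S|+|T|$. We say that it *uses* the rows in $S$ and the columns in $T$.

We need Lupanov's construction in the following form.

**Lemma 6** ([Lup56]). *Let $s\ge2$ and $|X|,|Y|\le s$. Every set $E\subseteq X\times Y$ can be partitioned into rectangles of total weight $O(|X||Y|/\log s+s^{3/2})$.*

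*Proof.* Let $b=\lceil\frac12\log s\rceil$. Split $X$ into at most $|X|/b+1$ groups of size at most $b$. For every group and every nonempty subset $S$ of it, let $T_S$ be the set of columns whose $E$-neighbors in the group are exactly $S$. The nonempty sets $S\times T_S$ partition $E$. Each group contributes weight at most $b2^b+|Y|$, which gives the bound. ∎

For Corollary 5 we also use its local version.

**Theorem 7** ([EP97]). *Every $n$-vertex graph satisfies $\operatorname{lbp}(G)=O(n/\log n)$.*

### 3.1 From Covers to Set Systems

Let $(A_1,B_1),\dots,(A_m,B_m)$ be a biclique cover of a graph $G$, not necessarily bipartite. For each vertex $v$, define
$$x_v=\{2i: v\in A_i\}\cup\{2i+1:v\in B_i\},\qquad y_v=\{2i: v\in B_i\}\cup\{2i+1:v\in A_i\}.$$
The size of each of these sets is the load of $v$. Call an ordered pair $(u,v)$ an *arc* if $x_u\cap y_v$ is nonempty and its minimum is even.

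**Observation 8.** *The arcs form an orientation of $G$. Hence every partition of the arcs into rectangles gives a biclique partition of $G$ of the same weight.*

*Proof.* The set $x_u\cap y_v$ contains $2i$ exactly when $(u,v)\in A_i\times B_i$. It contains $2i+1$ exactly when $(u,v)\in B_i\times A_i$. So it is nonempty exactly when $uv$ is an edge.

If $i$ is the first biclique containing the edge $uv$, then the minima of $x_u\cap y_v$ and $x_v\cap y_u$ are $2i$ and $2i+1$, in some order. Thus exactly one of $(u,v)$ and $(v,u)$ is an arc. Finally, the two sides of a rectangle of arcs are disjoint, because no pair $(v,v)$ is an arc. ∎

## 4 Total Weight

We prove the lower bound in Section 4.1. In Section 4.2 we partition pairs of small sets according to their intersection. In Section 4.3 we combine this with Lemma 6 to obtain the upper bound.

### 4.1 Lower Bound

Our graph is the bipartite intersection graph of two families of sets of logarithmic size. Call an edge *simple* if its two sets share exactly one element. We show that simple edges are much rarer inside every large biclique than among all pairs. Large bicliques can then cover most simple edges only by overlapping heavily.

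Fix $R$ and define the constants
$$\lambda=24R,\qquad \beta=e^{1-\lambda},\qquad \eta=4\beta .$$
For large $n$, put
$$K=\left\lceil \frac{3\lambda\ln n}{\beta}\right\rceil,\qquad r=2\lambda\lceil\log n\rceil,\qquad q=2^{4\lambda}K,\qquad U=[r]\times[q].$$
All of $K,r,q$ are $\Theta(\log n)$, with constants depending on $R$. We assume that $n$ is large enough that $r\ge\lambda^2$.

We first choose the sets on the left so that any $K$ of them are almost disjoint.

**Lemma 9.** *There are $r$-element sets $x_1,\dots,x_n\subseteq U$ with the following property. Any $K$ distinct indices can be ordered as $a_1,\dots,a_K$ so that, for every $i$,*
$$\Bigl|x_{a_i}\setminus\bigcup_{j<i}x_{a_j}\Bigr|\ge r-\frac r\lambda .$$

*Proof.* For each $a\in[n]$ and $j\in[r]$, independently put one uniformly random element of $\{j\}\times[q]$ into $x_a$.

Fix $k$ distinct indices, where $1\le k\le K$, and expose their $rk$ choices one at a time. Call a choice a *repeat* if it equals an earlier one. Given the past, each choice is a repeat with probability at most $K/q=2^{-4\lambda}$. The probability of at least $rk/(2\lambda)$ repeats is therefore at most
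$$2^{rk}\cdot 2^{-4\lambda\cdot rk/(2\lambda)}=2^{-rk}.$$
Since $\sum_{k\ge1}n^k2^{-rk}<1$, we can fix the sets so that every collection of $k\le K$ indices has fewer than $rk/(2\lambda)$ repeats.

An element chosen $m\ge2$ times accounts for $m-1\ge m/2$ repeats. So in any such collection, fewer than $rk/\lambda$ choices select an element that is chosen more than once. Some member therefore shares fewer than $r/\lambda$ elements with the union of the others. Place that member last, and order the remaining ones recursively. ∎

Fix these sets. Choose $y_1,\dots,y_n\subseteq U$ by including every element in every set independently with probability $p=\lambda/r$. Let $G_n$ join left vertex $a$ to right vertex $b$ whenever $x_a\cap y_b\ne\emptyset$.

**Lemma 10.** *With probability $1-o(1)$, in every biclique of $G_n$ with at least $K$ vertices on each side, at most an $\eta$ fraction of the edges are simple.*

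*Proof.* By averaging over subsets of the two sides, it suffices to consider bicliques with exactly $K$ vertices on each side. Fix $K$-element sets $S,T\subseteq[n]$. Define
$$\psi(0)=0,\qquad\psi(1)=1+\frac1\lambda,\qquad\psi(j)=1\quad(j\ge2),$$
and let
$$\Psi=\prod_{a\in S,\ b\in T}\psi(|x_a\cap y_b|).$$

Order $S$ as in Lemma 9. For each $i$, choose a set $F_i\subseteq x_{a_i}$ of exactly $f=r-r/\lambda$ elements that avoids all earlier sets.

Fix $b\in T$ and $i\in[K]$, and condition on $y_b\setminus F_i$. This determines the factors of $\Psi$ for $(a_1,b),\dots,(a_{i-1},b)$. Moreover, $|x_{a_i}\cap y_b|=j+N$, where $j\ge0$ is now fixed and $N$ is binomial with parameters $f$ and $p$. Let $p_0=\Pr[N=0]$ and $p_1=\Pr[N=1]$. Since $fp=\lambda-1$ and $r\ge\lambda^2$, we have
$$p_0\le e^{-fp}=\beta,\qquad \frac{p_1}{p_0}=\frac{\lambda-1}{1-\lambda/r}\le\lambda .$$
The conditional expectation of the factor for $(a_i,b)$ is
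$$\mathbb E\,\psi(j+N)=
\begin{cases}
1-p_0+p_1/\lambda & \text{if } j=0,\\
1+p_0/\lambda & \text{if } j=1,\\
1 & \text{if } j\ge2 .
\end{cases}$$
In each case it is at most $1+\beta/\lambda$. Applying this for $i=K,K-1,\dots,1$ and using the independence of the sets $y_b$, we obtain
$$\mathbb E\,\Psi\le(1+\beta/\lambda)^{K^2}\le e^{\beta K^2/\lambda}.$$

Suppose that $(S,T)$ is a biclique with at least $\eta K^2$ simple edges. Then no factor of $\Psi$ is zero, and
$$\Psi\ge(1+1/\lambda)^{\eta K^2}\ge e^{\eta K^2/(2\lambda)}=e^{2\beta K^2/\lambda}.$$
By Markov's inequality, this has probability at most $e^{-\beta K^2/\lambda}\le n^{-3K}$. There are at most $n^{2K}$ choices of $(S,T)$, so a union bound finishes the proof. ∎

We can now compare this with the total number of simple edges.

*Proof of Theorem 1.* Each element $z\in U$ defines the pair of sets $\{a:z\in x_a\}$ and $\{b:z\in y_b\}$. The pairs with both sets nonempty form a biclique cover of $G_n$. Every left vertex has load at most $r$. The size of $y_b$ is binomial with mean $\lambda q$, so by the Chernoff bound it exceeds $2\lambda q$ with probability at most $e^{-\lambda q/3}\le n^{-2}$. Hence, with probability $1-o(1)$, all loads are $O(\log n)$.

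Each pair $(a,b)$ is a simple edge with probability
$$\lambda(1-\lambda/r)^{r-1}=(1+o(1))\lambda e^{-\lambda}=\left(\frac6e+o(1)\right)R\eta .$$
The number of simple edges is a sum of $n$ independent variables with values in $[0,n]$, one for each $b$. Its variance is at most $n^3$. Since $6/e>2$, Chebyshev's inequality shows that there are at least $2R\eta n^2$ simple edges with probability $1-o(1)$.

Fix a graph with these two properties and the property in Lemma 10. Consider any cover in which each edge lies in at most $R$ bicliques. Call a biclique *large* if both sides have at least $K$ vertices, and *thin* otherwise.

The large bicliques have at most $Rn^2$ edges in total, counted with repetition. By Lemma 10, they cover at most $R\eta n^2$ simple edges. So the thin bicliques cover at least $R\eta n^2$ edges. A thin biclique $(S,T)$ satisfies $|S||T|\le K(|S|+|T|)$. The weight of the cover is therefore at least
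$$\frac{R\eta n^2}{K}=\Omega\!\left(\frac{n^2}{\log n}\right).\qquad∎$$

### 4.2 Trie-Based Partition

For the upper bound, we first handle pairs of small sets. The two sizes may be very different, and the dependence on their ratio will matter in Section 4.3.

**Lemma 11.** *Let $1\le t\le r$ and $\ell\ge0$ be integers. Let $(x_a)_{a\in X}$ and $(y_b)_{b\in Y}$ be finite families of sets with $|x_a|\le r$ and $|y_b|\le t$. There is a family of pairwise disjoint rectangles in $X\times Y$ such that:*

1. *On each rectangle, $x_a\cap y_b$ is a fixed nonempty set.*
2. *At most $2^{-\ell}|X||Y|$ pairs with $x_a\cap y_b\neq\emptyset$ are left uncovered.*
3. *Every row and every column is used by at most $(256\,r/t)^t(1+\ell/t)^{t-1}$ rectangles.*

The proof has three steps. We group pairs by where the elements of $y_b$ leave a random trie of $x_a$. We then discard groups in which this happens unusually deep. Finally, we count the remaining groups.

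*Proof.* Assign to each element $z$ of the sets an independent, uniformly random infinite binary string $h(z)$. These strings are distinct with probability one.

For a nonempty set $x$, let $P(x)$ be the set of all finite prefixes of the strings $h(z)$ with $z\in x$, including the empty prefix. Let $\partial x$ consist of the strings that are not in $P(x)$ but belong to it after their last bit is deleted. If $z\in x$, then no prefix of $h(z)$ lies in $\partial x$. If $z\notin x$, then exactly one does, and we call it $\sigma_x(z)$.

Define the *type* of an intersecting pair $(x,y)$ to be $(I,Z)$, where
$$I=x\cap y,\qquad Z=\{\sigma_x(z):z\in y\setminus x\}.$$
Note that $|I|+|Z|\le t$ and $Z\subseteq\partial x\cap P(y)$.

**Step 1: Each type forms a rectangle.** Suppose that $(x,y)$ and $(x',y')$ both have type $(I,Z)$. We show that $(x,y')$ also has this type. Certainly $I\subseteq x\cap y'$. For $z\in y'\setminus I$, the string $\sigma_{x'}(z)$ belongs to $Z\subseteq\partial x$. Hence $z\notin x$ and $\sigma_x(z)=\sigma_{x'}(z)$. So the type of $(x,y')$ is $(I,Z)$.

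The types therefore partition the intersecting pairs into rectangles that satisfy (1).

**Step 2: Most pairs have a cheap type.** Let $D=\lceil\log r\rceil$, and define the *excess* of a string by
$$\operatorname{ex}(\sigma)=\max\{0,|\sigma|-D-1\}.$$
Call a type *cheap* if $\sum_{\sigma\in Z}\operatorname{ex}(\sigma)\le2(t+\ell)$.

Fix an intersecting pair $(x,y)$ and condition on the strings of the elements of $x$. The variables $E_z=\operatorname{ex}(\sigma_x(z))$, for $z\in y\setminus x$, are then independent. For $j\ge1$, the event $E_z\ge j$ means that the first $D+j$ bits of $h(z)$ form a string in $P(x)$. This has probability at most $r2^{-D-j}\le2^{-j}$. Thus
$$\mathbb E\,(3/2)^{E_z}\le1+\sum_{j\ge1}\bigl((3/2)^j-(3/2)^{j-1}\bigr)2^{-j}=2 .$$
The total excess of $Z$ is at most $\sum_zE_z$. By Markov's inequality, the type of $(x,y)$ fails to be cheap with probability at most
$$2^t(3/2)^{-2(t+\ell)}\le2^{-\ell}.$$

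We can therefore fix distinct strings $h(z)$ for which at most $2^{-\ell}|X||Y|$ intersecting pairs have a type that is not cheap. Keep exactly the rectangles of cheap types. This gives (2).

**Step 3: Each row and column meets few cheap types.** For a row with set $x$, all members of $I$ come from $x$ and all members of $Z$ come from $\partial x$. For a column with set $y$, they come from $y$ and $P(y)$, respectively. Call these elements and strings the *candidates* of the row or column.

In both cases, there are at most $r$ candidate elements and at most $r$ candidate strings of each length. For $\partial x$, this holds because $P(x)$ has at most $r$ strings of each length, and each of them has at most one one-bit extension outside $P(x)$.

Number the candidates by $1,2,\dots$, listing the elements first and then the strings by length. There are fewer than $2^{D+2}\le8r$ strings of excess zero. So an element receives a number at most $r$, and a string $\sigma$ receives a number at most $r(9+\operatorname{ex}(\sigma))$.

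A cheap type is determined by one element of $I$ together with the numbers of the remaining members of $I$ and $Z$. There are at most $r$ choices for the element. The remaining members give $j\le t-1$ distinct positive integers whose sum is at most
$$9rt+2r(t+\ell)\le Q:=11r(t+\ell).$$
There are $\binom Qj\le Q^j/j!$ ordered $j$-tuples of positive integers with sum at most $Q$. Hence there are at most $Q^j/(j!)^2$ such $j$-element sets. Since $Q\ge t^2$, the number of cheap types is at most
$$r\sum_{j=0}^{t-1}\frac{Q^j}{(j!)^2}
\le r\left(\frac Q{t^2}\right)^{t-1}\sum_{j\ge0}\left(\frac{t^j}{j!}\right)^2
\le t\,e^{2t}\,11^{t-1}\left(\frac rt\right)^t\left(1+\frac\ell t\right)^{t-1}.$$
Finally, $t\,e^{2t}11^{t-1}\le(22e^2)^t\le256^t$, which proves (3). ∎

### 4.3 Combining the Two Partitions

A cover of weight $s$ has only $O(s/\log s)$ vertices of load $\Omega(\log s)$. Lemma 6 handles the edges among them with weight $O(s^2/\log^3s)$. For a vertex of smaller load, Lemma 11 handles its edges to all vertices up to a load threshold. This threshold grows very quickly as the smaller load decreases, so few vertices remain for Lemma 6.

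*Proof of Theorem 2.* We may assume that $s$ is sufficiently large. Fix a cover of weight at most $s$ and write $d(v)$ for the load of $v$. Let $V$ be the set of vertices with positive load, so $|V|\le s$. By Observation 8, it suffices to partition the arcs in $V\times V$ into rectangles.

Choose a power of two $k$ with
$$\frac{\log s}{200}<k\le\frac{\log s}{100}.$$
For $a\ge0$, let $H_a=\{v\in V:d(v)>a\}$. For $t=1,2,4,\dots,k$, let $V_t=H_{t/2}\setminus H_t$. Then $|H_a|\le s/a$ for $a>0$, and $|V_t|\le2s/t$. The set $V\times V$ is the disjoint union of $H_k\times H_k$ and the blocks
$$H_{t/2}\times V_t\quad\text{and}\quad V_t\times H_t\qquad(t=1,2,4,\dots,k).$$

By Lemma 6, the arcs in $H_k\times H_k$ can be partitioned with weight
$$O\!\left(\frac{s^2}{k^2\log s}+s^{3/2}\right).$$

Now consider a block $H_{t/2}\times V_t$, and put $r_t=t\,2^{k/t}$. We split its rows at load $r_t$.

**Rows of load at most $r_t$.** Apply Lemma 11 to the sets from Section 3.1, with $r=r_t$ and $\ell=k$. Every row and column is used by at most
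$$\bigl(256\cdot2^{k/t}\bigr)^t(1+k/t)^{t-1}\le2^{8t}\,2^k\,e^k\le2^{11k}\le s^{0.11}$$
rectangles. Since the intersection is constant on a rectangle, either all of its pairs are arcs or none is. Keep the rectangles of the first kind. Their total weight is at most $2s^{1.11}$.

At most $2^{-k}s^2\le s^{1.995}$ arcs in these rows of the block remain uncovered. Make each of them a rectangle of weight two.

**Rows of load greater than $r_t$.** There are at most $s/r_t$ such rows and at most $2s/t$ columns. Lemma 6 partitions their arcs with weight
$$O\!\left(\frac{s^2}{t^2\,2^{k/t}\log s}+s^{3/2}\right).$$

The block $V_t\times H_t$ is treated in the same way, with the roles of rows and columns exchanged.

It remains to sum over the $O(\log\log s)$ values of $t$. Writing $t=k/2^j$, we have
$$\sum_t\frac1{t^2\,2^{k/t}}\le\frac1{k^2}\sum_{j\ge0}\frac{4^j}{2^{2^j}}=O\!\left(\frac1{k^2}\right).$$
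The total weight is therefore
$$O\!\left(\frac{s^2}{k^2\log s}+s^{1.995}\log\log s\right)=O\!\left(\frac{s^2}{\log^3s}\right).\qquad∎$$

*Proof of Corollary 3.* The upper bound in (1) follows from Theorem 2 and $w_R\le w_1$. For the lower bound, take the graph $G_m$ from Theorem 1 with $m=\lfloor s/(2C\log s)\rfloor$. It satisfies $w(G_m)\le2Cm\log m\le s$ and $w_R(G_m)=\Omega(s^2/\log^3s)$.

For (2), let $G$ have $n$ vertices and put $s=w(G)$. If $s\le n\log n$, Theorem 2 bounds the ratio by $O(s/\log^3s)=O(n/\log^2n)$. Otherwise, apply Lemma 6 with parameter $n$ to any orientation of $G$. This gives $w_1(G)=O(n^2/\log n)$, and hence the same bound on the ratio. The graph $G_{\lfloor n/2\rfloor}$, with an isolated vertex added if necessary, gives the matching lower bound.

Part (3) follows because this graph is bipartite and the circuit measures agree with $w$ and $w_1$ up to a factor of two. ∎

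## 5 Maximum Load

To bound every load, we choose the error parameter in Lemma 11 so that no pair is left uncovered.

*Proof of Theorem 4.* Take a cover with maximum load at most $r$ and form the sets of Section 3.1. Apply Lemma 11 with $X=Y=V(G)$, $t=r$ and $\ell=\lfloor2\log n\rfloor+1\le3\log n$. Since $2^{-\ell}n^2<1$, every intersecting pair is covered.

The rectangles whose intersection has an even minimum partition the arcs. By Observation 8, they give a biclique partition of $G$. Each vertex is used by at most $256^r(1+\ell/r)^{r-1}$ of them as a row, and by at most that many as a column. ∎

*Proof of Corollary 5.* Apply Theorem 1 with $R=1$. The maximum load is at least the average load, so
$$\operatorname{lbc}(G_m)\le C\log m,\qquad \operatorname{lbp}(G_m)\ge\frac{w_1(G_m)}{2m}=\Omega\!\left(\frac m{\log m}\right).\tag{1}$$
Taking $m=\lfloor n/2\rfloor$ gives a ratio of $\Omega(n/\log^2n)$.

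For the upper bound, define $g(\delta)=\delta\bigl(8+\log(1+3/\delta)\bigr)$ for $\delta>0$. This function is increasing, tends to zero as $\delta\to0$, and satisfies $g(1/40)<1/2$. If $\operatorname{lbc}(G)=\delta\log n$, then Theorem 4 gives
$$\operatorname{lbp}(G)\le2n^{g(\delta)}.\tag{2}$$
For $\delta\le1/40$, the ratio is thus at most $2\sqrt n$. For $\delta>1/40$, Theorem 7 bounds it by $O(n/\log^2n)$.

Inequality (2) also shows that $r(n)=o(\log n)$ implies $\operatorname{lbp}(G)\le n^{o(1)}$. Conversely, suppose that $r(n)\ge\varepsilon\log n$ for some $\varepsilon>0$ and infinitely many $n$. Put $\gamma=\min\{\varepsilon/C,1/2\}$ and $m=\lfloor n^\gamma\rfloor$, and pad $G_m$ to $n$ vertices with isolated vertices. By (1), for all large such $n$ the resulting graph has $\operatorname{lbc}\le r(n)$ and $\operatorname{lbp}=\Omega(n^\gamma/\log n)$. ∎

## References

[BFS86] L. Babai, P. Frankl and J. Simon. Complexity classes in communication complexity theory. *FOCS*, 1986.

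[CES83] F. R. K. Chung, P. Erdős and J. Spencer. On the decomposition of graphs into complete bipartite subgraphs. In *Studies in Pure Mathematics*, Birkhäuser, 1983.

[ELS26] A. Esmailpour, K. Le and S. Sintos. Compact representations of geometric bipartite graphs via weighted biclique covers. arXiv:2608.20767, 2026.

[EP97] P. Erdős and L. Pyber. Covering a graph by complete bipartite graphs. *Discrete Mathematics* 170, 1997.

[FGJ+16] M. Find, M. Göös, M. Järvisalo, P. Kaski, M. Koivisto and J. H. Korhonen. Separating OR, SUM, and XOR circuits. *Journal of Computer and System Sciences* 82, 2016. arXiv:1304.0513.

[FM95] T. Feder and R. Motwani. Clique partitions, graph compression and speeding-up algorithms. *Journal of Computer and System Sciences* 51, 1995.

[GP71] R. L. Graham and H. O. Pollak. On the addressing problem for loop switching. *Bell System Technical Journal* 50, 1971.

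[HW07] J. Håstad and A. Wigderson. The randomized communication complexity of set disjointness. *Theory of Computing* 3, 2007.

[JS13] S. Jukna and I. Sergeev. Complexity of linear Boolean operators. *Foundations and Trends in Theoretical Computer Science* 9(1), 2013.

[Kla10] H. Klauck. A strong direct product theorem for disjointness. *STOC*, 2010.

[KS67] G. Katona and E. Szemerédi. On a problem of graph theory. *Studia Scientiarum Mathematicarum Hungarica* 2, 1967.

[Lup56] O. B. Lupanov. On rectifier and switching-and-rectifier schemes. *Doklady Akademii Nauk SSSR* 111, 1956.

[Pin14] T. Pinto. Biclique covers and partitions. *Electronic Journal of Combinatorics* 21(1), 2014. arXiv:1307.6363.

[Raz92] A. A. Razborov. On the distributional complexity of disjointness. *Theoretical Computer Science* 106, 1992.

[Sie04] A. Siegel. On universal classes of extremely random constant-time hash functions. *SIAM Journal on Computing* 33, 2004.

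[Tuz84] Zs. Tuza. Covering of graphs by complete bipartite subgraphs; complexity of 0–1 matrices. *Combinatorica* 4, 1984.
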